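\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{openproblem}{Open Problem}[section]
\DeclareMathOperator{\conv}{conv}

\title{Advice Complexity of Online Bichromatic\\ Non-Crossing Matching in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online bichromatic non-crossing matching (BNM), $n$ blue points in the plane are known from the start and $n$ red points arrive one at a time. Each red point is to be joined, irrevocably, to its own blue point by a segment that crosses no earlier segment. Lavasani and Pankratov proved that for points in convex position a perfect matching requires exactly $\lceil\log C_n\rceil\approx 2n$ bits of advice, where $C_n$ is the $n^\text{th}$ Catalan number. They asked for the advice complexity in general position, where the known bounds were $\log C_n$ and $\log n!$.

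We answer this question up to a sublinear additive term: $\log (n+1)!-n$ bits are necessary, and $\log n!-n+O(n^{0.99})$ bits are sufficient. In particular, BNM needs asymptotically more advice than its monochromatic counterpart. The lower bound uses \emph{nested} inputs, whose advice complexity we determine up to $O(\log n)$ bits. The upper bound shows that any input can be cut into nested pieces after removing red points whose partners are cheap to describe. We also prove that competitive ratio $1-\epsilon$ requires $\Omega(n\log(1/\epsilon))$ bits for small $\epsilon$.
\end{abstract}

\section{Introduction}

Picture $n$ blue points in the plane, and let $n$ red points appear one after another, with no three of the $2n$ points on a line. As soon as a red point appears, you may draw a segment from it to a blue point that is still free. Segments may not cross and cannot be erased. Someone who saw all the points beforehand could match every one of them, because a red--blue perfect matching of least total length has no crossings. How much do you need to be told about the future to do equally well?

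This problem is Online Bichromatic Non-Crossing Matching (BNM). In the monochromatic variant (MNM), all $2n$ points arrive online and any two may be joined. Knowledge of the future is measured by \emph{advice complexity}, the number of bits that the algorithm reads from an oracle that knows the entire input; see the survey~\cite{survey}. For bipartite matching in abstract graphs, optimality takes $\Theta(n\log n)$ bits~\cite{miyazaki}, whereas $O_\epsilon(n)$ bits give competitive ratio $1-\epsilon$~\cite{durr}.

The offline geometric problem goes back to Atallah~\cite{atallah}, and the online problems to Bose et al.~\cite{bose}. Recent work on the monochromatic problem treats weights~\cite{boyar} and limited crossings~\cite{lilin}. As far as we know, the state of the art for finding a perfect matching with advice is the following (logarithms are binary, and $C_n=\frac1{n+1}\binom{2n}{n}$):
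\begin{itemize}
\item for BNM in convex position, $\lceil\log C_n\rceil$ bits are necessary and sufficient~\cite{lp};
\item for BNM on a plane, that is, in general position, $\lceil\log n!\rceil$ bits suffice, since the oracle can name the matching. A lower bound of $\log n!$ was claimed in~\cite{bose}, but Lavasani and Pankratov~\cite{lp} showed that its proof is wrong, which leaves $\log C_n$ as the best lower bound;
\item for MNM on a plane, $\lfloor n/3\rfloor-1$ bits are necessary~\cite{lp} and $\lceil\log C_n\rceil$ bits are sufficient~\cite{boyar}.
\end{itemize}
The first open problem of~\cite{lp} asks for the advice complexity of BNM on a plane, and in particular whether it is linear.

We resolve this problem. Writing $A(n)$ for the advice complexity of solving BNM on a plane optimally, we prove (Theorems~\ref{thm:lower} and~\ref{thm:upper}) that
\[
\log (n+1)!-n\;\le\; A(n)\;\le\;\log n!-n+O(n^{79/80}\log n).
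\]
By Stirling's formula,
\[
A(n)=n\log\frac{n}{2e}+O(n^{0.99}).
\]
Thus the order of growth claimed by Bose et al.\ is correct once convex position is abandoned, although the value $\log n!$ is too large by one bit per red point. Together with~\cite{boyar}, this shows that BNM needs a factor of $\Theta(\log n)$ more advice than MNM. The lower bound is also robust: $(1-o(1))n\log n$ bits are needed even if $n^{o(1)}$ red points may be left unmatched. Table~\ref{tab:results} collects the bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{|c||c|c||c|c|}
\hline
Problem Version & Previous LB & New LB & Previous UB & New UB\\
\hline
BNM, Plane & $\log C_n$ & $\log (n+1)!-n$ & $\log n!$ & $\log n!-n+O(n^{0.99})$\\
\hline
BNM, Nested & -- & $\log (n+1)!-n$ & $\log n!$ & $\log (n+2)!-n$\\
\hline
BNM, ratio $1-\epsilon$ & $\Omega(n)$ for small $\epsilon$ & $(1-\epsilon)n\log\frac1\epsilon-4n$ & -- & --\\
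\hline
\end{tabular}
\caption{Bounds on the advice complexity of BNM. The previous bound in the last row follows from the bound for MNM in~\cite{lp}.}
\label{tab:results}
\end{table}

Both bounds come from one geometric picture. In convex position, a segment splits the problem in two, so the location of each later point says a great deal about its partner. In the plane, the adversary can instead hide all later red points in a tiny region just behind the current one. Only two blue points can then be matched without blocking others, and the algorithm cannot tell which two. The upper bound says that this is essentially the worst that can happen. When an input departs from this picture, the algorithm can narrow down the partner of some red point, and the bits it saves pay for the departure.

Several ingredients come from earlier work. We keep the placement of the blue points on a semicircle and the parallel algorithms argument from~\cite{lp}. The matching process in our lower bound resembles the bilateral parking procedures of Nadeau~\cite{nadeau}, though we use no results about them. Building red--blue matchings by recursive balanced cuts is classical~\cite{atallah}. Our use of cuttings to form clusters that most lines avoid is in the spirit of Pach, Rubin and Tardos~\cite{prt}.

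Section~\ref{sec:prelim} fixes the model and recalls the geometric tools. Section~\ref{sec:nested} treats nested inputs and contains the lower bounds. Section~\ref{sec:plane} gives the algorithm for arbitrary inputs, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Online Bichromatic Non-Crossing Matching}

An input consists of $n$ blue points followed by red points $r_1,\dots,r_n$. The points are distinct and no three are collinear. An algorithm solves the input \emph{optimally} if it produces a perfect non-crossing matching. A point \emph{precedes} a red point $p$ if it is blue or is a red point that arrives before $p$.

A set of input points is \emph{balanced} if it has equally many points of each color, and this common number is its \emph{size}. With the inherited order of arrival, a balanced set is itself an input. The \emph{surplus} of a set is its number of blue points minus its number of red points.

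\subsection{Online Algorithms with Advice}

We use the advice tape model. An oracle that knows the input writes an infinite binary string, and the algorithm is charged for the largest number of bits that it reads on an input of size $n$. If this number is $a$, then fixing the first $a$ bits in all possible ways gives $2^a$ deterministic algorithms without advice, and on each input of size $n$ one of them reproduces the original algorithm. In the other direction, an integer in $\{1,\dots,W\}$ costs $\lceil\log W\rceil$ bits, provided that the algorithm already knows $W$. Note that it knows $n$ once it has seen the blue points.

\subsection{Cuts and Cuttings}

A \emph{cut} of a balanced set is a partition into two nonempty balanced sets that are strictly separated by a line. Repeated cuts produce sets with pairwise disjoint convex hulls. Consequently, non-crossing matchings of these sets combine into a non-crossing matching of the whole.

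The first fact below is the discrete ham-sandwich theorem (see~\cite[Section 3.1]{borsuk}). For odd $m$, the bisecting line passes through one point of each color, and we translate it slightly.

\begin{fact}\label{fact:ham}
A balanced set of size $m\ge2$ has a cut into sets of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$.
\end{fact}

\begin{fact}[Cutting lemma~\cite{cf}; see also~\cite{lectures}]\label{fact:cutting}
Let $H$ be a finite set of lines and let $1<K<|H|$. The plane can be subdivided into $O(K^2)$ closed, possibly unbounded triangles such that the interior of each is met by at most $|H|/K$ lines of $H$.
\end{fact}

We also use the standard fact that lines split $m$ points in general position into an ordered pair of nonempty sets in at most $m^2$ ways. (Turn the line clockwise as far as possible. It then touches one point of each set, and this ordered pair determines the split.)

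The following lemma is a rotating-line argument.

\begin{lemma}\label{lem:isolate}
Let $p$ be a red point of a balanced set $X$. At most three successive cuts produce a set consisting of $p$ and one blue point.
\end{lemma}

\begin{proof}
The set $X\setminus\{p\}$ has surplus $1$. For a directed line through $p$ and no other point of $X$, let $h$ be the surplus strictly to its left. Reversing the line turns $h$ into $1-h$, and $h$ changes in steps of $\pm1$ as the line rotates. Hence $h=0$ for some line. If its left side is nonempty, cut that side off by a slight translate of the line.

The remaining points other than $p$ have surplus $1$ and lie in an open half-plane with $p$ on its boundary. Sort them by angle around $p$, and let $b$ be the first point at which the running surplus reaches $1$. Then $b$ is blue. The points before $b$ and the points after $b$ form two balanced sets on opposite sides of the line $pb$. Each of them, if nonempty, is cut off by a slight translate of this line.
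\end{proof}

\section{Advice Complexity of Nested BNM}\label{sec:nested}

Call an input \emph{nested} if, for every red point $r$ and every blue point $b$, all red points arriving after $r$ lie on the same side of the line $rb$. A balanced subset of a nested input is nested. In this section we show that nested inputs have advice complexity $\log n!-n+\Theta(\log n)$. We give the algorithm first and the lower bound afterwards.

\subsection{Upper Bound for Nested Inputs}

The algorithm $NestedMatching$ treats a red point $r$ as follows. It numbers the $m$ free blue points $b_1,\dots,b_m$ clockwise around $r$, starting just after a widest angular gap between consecutive ones (ties are broken by a fixed rule). The \emph{candidates} are the points of odd index together with $b_m$, so there are $\lfloor m/2\rfloor+1$ of them. The advice says which candidate to match to $r$. On an input of size $s$, the number of sequences of choices is
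\begin{equation}\label{eq:w}
w(s)=\prod_{m=1}^{s}\left(\left\lfloor \frac m2\right\rfloor+1\right)\le\frac{(s+2)!}{2^{s+1}}\le 3s^2\,\frac{s!}{2^s}.
\end{equation}

\begin{theorem}\label{thm:nested}
On every nested input of size $s$, one of the $w(s)$ sequences of choices makes $NestedMatching$ produce a perfect non-crossing matching. Hence $\lceil\log w(n)\rceil\le\log(n+2)!-n$ bits suffice for nested inputs of size $n$.
\end{theorem}

\begin{proof}
Let $r$ be the first red point. Call a blue point $b$ \emph{safe} if the segment $rb$ crosses no segment $qb'$ with $q$ a later red point and $b'\ne b$ blue. It is enough to find a safe candidate, since we can then remove it together with $r$ and use induction.

Assume $s\ge2$, as the case $s=1$ is trivial. Fix a later red point $q_0$, and let $\rho$ be the ray from $r$ in the direction $r-q_0$. Take a side of the line $q_0r$ that contains blue points. Among these points, let $b$ be the one whose direction from $r$ makes the smallest angle with $\rho$. We claim that $b$ is safe.

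Suppose that $qb'$ crosses $rb$. Then $b-r=\alpha(q-r)+\beta(b'-r)$ with $\alpha,\beta>0$. By Cramer's rule, the signs of these coefficients depend on $q$ only through the sides of the lines $rb$ and $rb'$ on which it lies. Since the input is nested, we may replace $q$ by $q_0$, obtaining positive coefficients $\alpha_0,\beta_0$. Rearranging gives
\[
\beta_0(b'-r)=(b-r)+\alpha_0(r-q_0).
\]
So $b'$ lies strictly inside the angle between $\rho$ and the ray $rb$, contrary to the choice of $b$.

If both sides of $q_0r$ contain blue points, we get two safe points that are cyclically consecutive around $r$. Every such pair contains a candidate. If only one side does, the widest gap is the one of angle greater than $\pi$. The safe point borders this gap, so it is the first or the last in the numbering, and both are candidates.
\end{proof}

\subsection{\texorpdfstring{$\log(n+1)!-n$}{log (n+1)! - n} Lower Bound}\label{ssec:lower}

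Place the $n$ blue points on the open upper half of the unit circle. They divide it into open arcs $A_0,\dots,A_n$. For each of the $(n+1)!$ sequences $g=(g_1,\dots,g_n)$ of distinct elements of $\{0,\dots,n\}$, we define an input $I(g)$.

Let $U_0$ be the open lower half of the unit disk. For $t=1,\dots,n$, pick $r_t\in U_{t-1}$ on no line through two earlier points, by a fixed rule that depends only on $g_1,\dots,g_{t-1}$. Then put
\[
U_t=\bigl\{q\in U_{t-1}\setminus\{r_t\}:\ \text{the ray from $q$ through $r_t$ leaves the disk through $A_{g_t}$}\bigr\}.
\]
This set is open. It is nonempty, because a segment from a point of $A_{g_t}$ to $r_t$ can be extended slightly beyond $r_t$ within the open set $U_{t-1}$. So the construction can be continued.

The point $r_t$ does not depend on $g_t$, and all later red points lie in $U_t$. The set $U_t$ is contained in the open cone with apex $r_t$ opposite to $A_{g_t}$, and no line through $r_t$ and a blue point meets this cone. Therefore $I(g)$ is nested.

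\begin{figure}[h]
\centering
\begin{tikzpicture}
\draw[gray] (0,0) circle (2.2);
\draw[line width=2pt] (105:2.2) arc (105:135:2.2);
\node at (120:2.6) {$A_{g_t}$};
\coordinate (q) at (0,-1.2);
\coordinate (r) at (-0.25,-0.5);
\draw[dotted,thick] (q) -- (-1.108,1.901);
\draw[thick] (r) -- (30:2.2);
\draw[dashed] (q) -- (70:2.2);
\foreach \a in {30,70,105,135,160} \fill[blue] (\a:2.2) circle (2.2pt);
\fill[red] (q) circle (2.2pt);
\fill[red] (r) circle (2.2pt);
\node[left] at (r) {$r_t$};
\node[below] at (q) {$q$};
\node at (30:2.5) {$b$};
\node at (70:2.5) {$b'$};
\end{tikzpicture}
\caption{Matching $r_t$ to $b$ hides $b'$ from every later red point $q$.}
\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:block}
Suppose that in $I(g)$ the point $r_t$ is matched to $b$. A blue point $b'$ that lies between $A_{g_t}$ and $b$ on the semicircle, with $b'\neq b$, cannot be matched to a later red point.
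\end{lemma}

\begin{proof}
Let $q$ be a later red point (Figure~\ref{fig:block}). From $q$, the upper semicircle is seen in its natural order within an angle smaller than $\pi$, and $r_t$ is seen in the direction of a point of $A_{g_t}$. Thus the ray $qb'$ runs strictly between the rays $qr_t$ and $qb$, and it crosses the segment $r_tb$. The crossing is inside the disk, so it lies on the segment $qb'$.
\end{proof}

\begin{theorem}\label{thm:lower}
An online algorithm that solves BNM on a plane optimally reads at least $\log(n+1)!-n$ bits of advice on some nested input of size $n$.
\end{theorem}

\begin{proof}
It suffices to show that a deterministic algorithm without advice solves $I(g)$ optimally for at most $2^n$ sequences $g$. Fix such an algorithm and a sequence on which it succeeds. Just before $r_t$ is matched, the free blue points divide the semicircle into open arcs, which we call \emph{zones}. Call $A_i$ \emph{fresh} if $i\notin\{g_1,\dots,g_{t-1}\}$.

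We claim that every zone contains exactly one fresh arc. For $t=1$ the zones are the arcs $A_i$ themselves. Suppose the claim holds at time $t$, and the algorithm matches $r_t$ to $b$. Every other free blue point is matched later, so by Lemma~\ref{lem:block} the arc $A_{g_t}$ lies in one of the two zones with endpoint $b$. These two zones now merge, and one of their two fresh arcs stops being fresh. This proves the claim.

The points $r_1,\dots,r_t$ are determined by $g_1,\dots,g_{t-1}$, and hence so are $b$ and the zones. Given this prefix, $A_{g_t}$ must be one of the two fresh arcs just described. So at most $2^n$ sequences lead to success.
\end{proof}

\subsection{Lower Bound for Approximation}

The same inputs remain hard when some points may be left unmatched.

\begin{theorem}\label{thm:approx}
Let $0\le u\le n-1$. An online algorithm for BNM that leaves at most $u$ red points unmatched on every input of size $n$ reads at least
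\[
(n-u)\log\frac{n+1}{u+2}-n\log(2e)
\]
bits of advice. In particular, for $0<\epsilon\le1/2$ and $n\ge2/\epsilon$, strict competitive ratio $1-\epsilon$ requires at least $(1-\epsilon)n\log(1/\epsilon)-4n$ bits.
\end{theorem}

\begin{proof}
Fix a deterministic algorithm and a set $F$ of $n-j$ blue points, where $j\le u$. We count the sequences $g$ for which $F$ is exactly the set of blue points that end up matched. Define zones as before, but using only the free points of $F$.

A zone containing $z$ blue points outside $F$ has at most $z+1$ fresh arcs. This is true initially, and it stays true when a red point is left unmatched. When $r_t$ is matched to $b\in F$, Lemma~\ref{lem:block} puts $A_{g_t}$ in one of the two zones with endpoint $b$. These zones merge and lose a fresh arc, so the bound again persists.

Thus $g_t$ has at most $j+2$ possible values after a prefix at which the algorithm matches $r_t$, and at most $n+1$ after any other prefix. Each sequence that we count has $n-j$ steps of the first kind and $j$ of the second. A random descent in the tree of prefixes therefore reaches it with probability at least $(j+2)^{-(n-j)}(n+1)^{-j}$, which bounds the number of such sequences by the reciprocal.

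Sum over $F$ and use $u+2\le n+1$. The algorithm leaves at most $u$ red points unmatched for at most $2^n(u+2)^{n-u}(n+1)^u$ sequences. There are $(n+1)!\ge(n+1)^ne^{-n}$ sequences in all, which gives the first statement. For the second, take $u=\lfloor\epsilon n\rfloor$ and note that $(n+1)/(u+2)\ge1/(2\epsilon)$.
\end{proof}

\section{Advice Complexity of BNM on a Plane}\label{sec:plane}

We now match Theorem~\ref{thm:lower} on arbitrary inputs, up to a sublinear term. Suppose that an input of size $n$ has been cut into nested pieces of sizes $s_1,s_2,\dots$. Naming the piece of every red point takes $\log(n!/\prod s_i!)$ bits. By~\eqref{eq:w}, solving the pieces takes about $\sum(\log s_i!-s_i)$ more, and the total is about $\log n!-n$. Each piece carries an overhead, however, and an input may need many pieces. We will show that many pieces are needed only when many red points have partners that are cheap to describe.

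Assume that $n$ is large. Let $N$ be the power of two with $n^{79/80}\le N<2n^{79/80}$, and put
\[
L=\lceil n/N\rceil=\Theta(n^{1/80}),\qquad K=L^{13}.
\]
Then $n\le NL\le2n$ and $K^6=O(N)$.

\subsection{Groups and Predictable Points}

The oracle applies Fact~\ref{fact:ham} recursively, to depth $\log N$. This gives $N$ balanced \emph{groups} with pairwise disjoint convex hulls, each of size between $3$ and $L$. The algorithm will be told the groups of the blue points at the outset, and it will learn the group of a red point when it matches that point.

Divide the red points into at most $K$ \emph{phases}, each consisting of at most $\lceil n/K\rceil$ consecutive arrivals. At the start of a phase, let $H$ be the set of lines through two already revealed points of a common group. Then $K<N\le|H|\le N\binom{2L}{2}\le4nL$. Apply Fact~\ref{fact:cutting} to $H$ and $K$ by a fixed rule, and assign each red point of the phase to the first triangle that contains it. The red points of one phase assigned to one triangle form a \emph{class}. Altogether there are $O(K^3)$ classes.

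The \emph{shortlist} of a red point $p$ consists of the blue points of all groups $G$ for which at least one of the following holds:
\begin{enumerate}
\item[(a)] a line of $H$ through two points of $G$ meets the interior of the triangle of $p$;
\item[(b)] a red point of $G$ has arrived before $p$ in the same phase.
\end{enumerate}
At most $4nL/K+n/K$ groups qualify, so the shortlist has at most
\[
\Lambda=5nL^2/K=5n/L^{11}
\]
points. It can be computed when $p$ arrives, without knowing the group of $p$. We call $p$ \emph{predictable} if its own group satisfies (a) or (b).

\begin{lemma}\label{lem:class}
Let $p$ be a red point of a group $G$ that is not predictable. Then $p$ is the first red point of $G$ in its phase. Moreover, every line through two points of $G$ preceding $p$ has the whole class of $p$ strictly on one side.
\end{lemma}

\begin{proof}
The first statement is the failure of (b). It implies that the two points were revealed before the phase began, so their line is in $H$. Since (a) fails, the triangle of $p$ lies in a closed half-plane bounded by this line. By general position, no point of the class is on the line itself.
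\end{proof}

Consider two classes $\Delta,\Delta'$ that can be strictly separated by a line. A \emph{bridge} between them is a segment from a point of $\Delta$ to a point of $\Delta'$ whose endpoints belong to the same group and are not predictable. By Lemma~\ref{lem:class}, each group has at most one bridge between $\Delta$ and $\Delta'$, so these bridges are pairwise disjoint.

Every line separating $\Delta$ from $\Delta'$ crosses all the bridges, and up to reversal the order of the crossings does not depend on the line. Indeed, the affine functions that are positive on $\Delta$ and negative on $\Delta'$ form a convex set. As the function moves in this set, the crossings of its zero line with the bridges move continuously and never collide.

For each such pair of classes, the oracle \emph{marks} one endpoint of the first bridge and one endpoint of the last bridge, if there are any bridges. This marks $O(K^6)=O(N)$ points in total. A red point that is neither predictable nor marked is \emph{ordinary}.

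\subsection{Cutting the Groups into Nested Pieces}

The next lemma is the key step.

\begin{lemma}\label{lem:allornone}
Let $p,p'$ be distinct ordinary points of a group $G$, and let $S$ be the set of points of $G$ that precede both. If some line through two points of $S$ separates $p$ from $p'$, then every such line does.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:class}, the classes $\Delta\ni p$ and $\Delta'\ni p'$ are distinct, and every line through two points of $S$ has each of them strictly on one side.

Suppose that $x,y\in S$ and the line $\ell=xy$ separates $p$ from $p'$. Then it separates $\Delta$ from $\Delta'$, and $pp'$ is a bridge. Neither endpoint is marked, so this bridge is neither first nor last. Let $z_1,z,z_2$ be the points where $\ell$ crosses the first bridge, $pp'$, and the last bridge. Then $z$ lies between $z_1$ and $z_2$.

The interval $\ell\cap\conv(G)$ contains $z$, $x$ and $y$. It contains neither $z_1$ nor $z_2$, because these lie in the convex hulls of other groups. Hence $x$ and $y$ lie between $z_1$ and $z_2$, and so they belong to $\conv(\Delta\cup\Delta')$.

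A line through a point of $\conv(\Delta\cup\Delta')$ cannot have all of $\Delta\cup\Delta'$ strictly on one side. Therefore, for every $x'\in S\setminus\{x\}$, the line $xx'$ separates $\Delta$ from $\Delta'$. Applying the preceding argument to this line gives $x'\in\conv(\Delta\cup\Delta')$. So all of $S$ lies in this convex hull, and every line through two points of $S$ separates $\Delta$ from $\Delta'$.
\end{proof}

The separating case really occurs: two clusters of red points may approach the blue points from opposite sides. One more cut deals with it.

\begin{lemma}\label{lem:onecut}
After at most one cut of a group $G$, the following holds. If two ordinary points lie in the same part, then no line through two points of $G$ preceding both separates them.
\end{lemma}

\begin{proof}
Take a line through two blue points of $G$, and let $R^+$ and $R^-$ be the sets of ordinary points of $G$ on its two sides. Blue points precede all red points, so by Lemma~\ref{lem:allornone} any two points of $R^+$ have the required property, and so do any two points of $R^-$. If one of the sets is empty, we are done. Otherwise we must find a cut that separates $R^+$ from $R^-$.

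By Lemma~\ref{lem:allornone}, every line through two blue points of $G$ separates $R^+$ from $R^-$. This applies to the edge lines of the convex hull of the blue points of $G$. Any red point lies on the inner side of at least one of these edge lines. Choose one that has $R^-$ on its inner side, and translate it slightly outwards. We get an affine function $\varphi_0$ that is positive on $R^+$, and negative on $R^-$ and on the blue points of $G$. In the same way we get $\varphi_1$ that is negative on $R^-$, and positive on $R^+$ and on the blue points of $G$.

Each function $\varphi_\tau=(1-\tau)\varphi_0+\tau\varphi_1$ with $0\le\tau\le1$ is positive on $R^+$ and negative on $R^-$. The surplus of $G\cap\{\varphi_\tau>0\}$ is negative for $\tau=0$ and positive for $\tau=1$. After a small generic perturbation of $\varphi_0$ and $\varphi_1$, the points of $G$ change sign one at a time. So the surplus is zero for some $\varphi_\tau$ that vanishes at no point of $G$, and this function defines the cut.
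\end{proof}

Let $k_1$ be the number of predictable points, $k_2=O(N)$ the number of marked points, and $k=k_1+k_2$. The oracle applies Lemma~\ref{lem:onecut} to every group. It then applies Lemma~\ref{lem:isolate} to each predictable or marked point in turn, within the set that currently contains it. This takes at most $N+3k$ cuts beyond those that formed the groups, and leaves at most $2N+3k$ sets.

Exactly $k$ of the final sets are pairs made of a predictable or marked point and a blue point of the same group, its \emph{partner}. We call the other sets \emph{pieces}. There are at most $2N+2k$ pieces, and their sizes $s_i\le L$ sum to $n-k$. All their red points are ordinary.

\emph{Every piece is nested.} To see this, let $r$ and $b$ be a red and a blue point of a piece, and let $p,p'$ be red points of the piece arriving after $r$. Both $r$ and $b$ precede $p$ and $p'$, so by Lemma~\ref{lem:onecut} the line $rb$ does not separate them.

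\subsection{\texorpdfstring{$\log n!-n+o(n)$}{log n! - n + o(n)} Upper Bound for General Position}

The algorithm $PlaneMatching$ (Algorithm~\ref{alg:plane}) reads advice in four parts. Each part can be decoded from the blue points and the earlier parts.

\begin{enumerate}
\item \emph{The marked points.} We write $k_1$, $k_2$, and the arrival time and partner of each marked point. This takes $O(N\log n)$ bits.

\item \emph{The predictable points.} We write the set of their arrival times, and the position of each one's partner in its shortlist. This takes at most $\log\binom n{k_1}+k_1\log\Lambda+k_1+1$ bits.

\item \emph{The partition of the blue points.} We write the binary tree of all cuts in preorder. Two bits per node say whether it is cut further, is a pair, or is a piece. For a node with $m$ blue points that is cut further, $\lceil2\log m\rceil$ bits say how its blue points are split. The groups are the nodes at depth $\log N$. Above them are $N-1$ cuts, and the at most $N+3k$ other cuts have $m\le L$. This takes $6k\log L+O(k+N\log n)$ bits.

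\item \emph{The ordinary points.} We write a single integer. It encodes the sequence of pieces to which the ordinary points belong, in order of arrival, and a successful sequence of choices for $NestedMatching$ in each piece. By~\eqref{eq:w}, the number of possible values is
\[
\frac{(n-k)!}{\prod_i s_i!}\,\prod_i w(s_i)\le\frac{(n-k)!}{2^{n-k}}\,(3L^2)^{2N+2k}.
\]
This takes at most $\log(n-k)!-n+4k\log L+O(k+N\log n)$ bits.
\end{enumerate}

\begin{algorithm}[h]
\caption{$PlaneMatching$ algorithm.}\label{alg:plane}
\begin{algorithmic}
\State receive the blue points and read the four parts of the advice
\For{$t=1$ to $n$}
  \If{a phase begins at time $t$}
    \State compute $H$ and its cutting
  \EndIf
  \State receive $r_t$
  \If{$r_t$ is marked}
    \State match $r_t$ to its partner, given in part 1
  \ElsIf{$r_t$ is predictable}
    \State compute the shortlist of $r_t$ and match $r_t$ to the entry given in part 2
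  \Else
    \State find the piece of $r_t$ in part 4 and make the next step of $NestedMatching$ in that piece
  \EndIf
  \State record that $r_t$ belongs to the group of the blue point matched to it
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
$PlaneMatching$ solves BNM with $n$ red and $n$ blue points in general position optimally, using at most $\log n!-n+O(n^{79/80}\log n)$ bits of advice.
\end{theorem}

\begin{proof}
Every red point is matched within its own group. By induction on time, the algorithm therefore knows the groups of all earlier points and computes the same cuttings and shortlists as the oracle. It matches each pair correctly, and by Theorem~\ref{thm:nested} it finds a perfect non-crossing matching in each piece. The pairs and pieces have pairwise disjoint convex hulls, so the whole matching is perfect and non-crossing.

Now add up the four parts. We have $k=k_1+O(N)$ and $\binom n{k_1}(n-k)!\le n!/k_1!$. Hence, for an absolute constant $c$, the number of bits is at most
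\[
\log n!-n+\log\frac{(c\Lambda L^{10})^{k_1}}{k_1!}+O(N\log n).
\]
Since $x^{k_1}/k_1!\le e^x$ for all $x\ge0$, the third term is at most $c\Lambda L^{10}\log e=O(n/L)=O(N)$, however many points are predictable. As $N<2n^{79/80}$, the bound follows. For the finitely many $n$ that are too small for the construction, the oracle names the matching directly.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The advice complexity of BNM on a plane is $n\log\frac n{2e}+O(n^{0.99})$, in contrast with $2n-O(\log n)$ in convex position. This settles the question of~\cite{lp} and separates BNM from MNM in the advice model.

We have not determined the terms below the linear one. For nested inputs our bounds differ by $O(\log n)$, but for general inputs they differ by $O(n^{79/80}\log n)$. We made no attempt to optimize this exponent. A logarithmic error would seem to need a different method, since our algorithm pays for each of its polynomially many cuts.

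\begin{openproblem}
Is $A(n)=\log n!-n+O(\log n)$?
\end{openproblem}

Theorem~\ref{thm:approx} shows that the advice needed per point grows without bound as the competitive ratio tends to $1$. It does not rule out linear advice for a fixed ratio, which is achievable in abstract bipartite graphs~\cite{durr}.

\begin{openproblem}
For fixed $\epsilon>0$, can BNM on a plane be solved with competitive ratio $1-\epsilon$ using $O_\epsilon(n)$ bits of advice?
\end{openproblem}

\end{document}
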